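# Respond as you like: causal inference with prices as semi-IVs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-instrumental variable (semi-IV) may affect the potential outcome of the treatment it belongs to. Existing results on semi-IVs cover only discrete treatments, and they need monotonicity, comparable compliers, or rank invariance. This paper removes these restrictions when the semi-IVs are prices. By Hotelling's lemma, a person's sensitivity to a price is the quantity she buys, which is observed. From two prices and this quantity I construct an instrument whose two-stage least squares estimand is a convex average of treatment effects. The treatment may be binary, unordered or continuous, and each price may affect its own outcome freely. For binary treatments, I give a necessary and sufficient condition for identification that contains both monotonicity and Hotelling's lemma as special cases. Finally, when the outcome is the priced quantity, variation in a two-bracket tariff for one alternative identifies the joint distribution of potential outcomes of marginal individuals, even with income effects.

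**Keywords:** semi-instrumental variable, monotonicity, exclusion restriction, continuous treatment, envelope theorem, joint distribution of potential outcomes.

## 1 Introduction

Prices, taxes and subsidies are among the most common sources of variation in who gets treated. They are rarely valid instrumental variables (IVs), because a price also changes the resources of people who pay it without changing their choice (Jones, 2015). Bruneel-Zupanc (2023) shows how to use them anyway, as *semi-IVs*: variables that may affect the potential outcome of one treatment but are excluded from the others. With a binary treatment, moving the price of treatment 0 reveals the treated outcomes of those who switch. Moving the price of treatment 1 reveals untreated outcomes in the same way. The difference is a treatment effect if the two prices move the same people, which is guaranteed by imposing the monotonicity condition of Imbens and Angrist (1994) on both prices jointly.

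Economic theory predicts that this condition will often fail. Consider the choice between a gasoline and a diesel car. The gasoline price matters most to those who would burn much gasoline, and the diesel price to those who would burn much diesel. Unless the two quantities are proportional among marginal buyers, the two prices move different people. The semi-IV estimand can then be large although the treatment affects nobody. Can semi-IVs identify causal effects when people respond to them differently?

They can, and the reason monotonicity fails also supplies the remedy. A person's sensitivity to a price is her *exposure* to it, such as fuel used or income taxed, and her exposure to the price she pays is observed. People moved by the first price are selected in proportion to their first exposure, and we observe their second. For people moved by the second price, the roles are reversed. Weighting every observation by observed exposure therefore weights both groups by the product of the two exposures, and they become the same population.

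Theorem 1 turns this idea into a local average treatment effect (LATE) theorem that requires neither monotonicity nor full exclusion. It constructs an instrument that is mean independent of a person's type and of her unobserved utility level. The instrument thus acts as a compensated price change. Compensation removes the direct effects of prices, and the law of compensated demand makes everyone respond in the same direction. The argument also covers continuous treatments, which were thought to be out of reach of semi-IVs (Bruneel-Zupanc, 2023; Bruneel-Zupanc and Beyhum, 2024). The level and slope of a price schedule suffice.

Theorem 2 is a converse. With a binary treatment, a weighted average effect is identified if and only if the rate at which people trade off the two semi-IVs is a ratio of observables, with matching weights. With a continuous treatment, the instruments of Theorem 1 are the only valid smooth ones.

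Theorem 3 obtains more than IV assumptions deliver. When the outcome is the priced quantity, a change in the shape of one alternative's tariff reveals the counterfactual outcomes of the people it moves. Variation in a fee, a top rate and a threshold then identifies the *joint* distribution of potential outcomes at the margin.

These results have costs. Individuals must optimize and know their exposure when they choose. Theorem 1 needs exposure to measure marginal utility, which for ordinary prices means no income effects on choices. Income effects on outcomes are unrestricted. Theorem 3 allows income effects on choices too, but concerns the priced quantity.

**Related Literature.** The closest work is Bruneel-Zupanc (2023), whose exclusion restriction I keep. That paper and Mountjoy (2022) identify mean potential outcomes from different instruments and align the compliers by assumption. A companion paper described in the former uses rank invariance instead. Mogstad, Torgovitsky and Walters (2021) show that monotonicity with several instruments amounts to homogeneous choice behavior, and they weaken it for fully excluded instruments. Gautier and Hoderlein (2011) allow random coefficients in selection, with excluded instruments and either large support or tail conditions that permit extrapolation. Liu et al. (2026) allow a direct effect of the instrument in a multiplicative selection model. For ordered and continuous treatments, Theorem 1 is a counterpart of Angrist and Imbens (1995) and Angrist, Graddy and Imbens (2000), without their exclusion and monotonicity conditions.

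Joint distributions of potential outcomes have been identified through pure income maximization (Heckman and Honoré, 1990), factor structures (Carneiro, Hansen and Heckman, 2003), rank invariance (Vuong and Xu, 2017), conditional independence (Gautier and Hoderlein, 2011), or support restrictions (Koch and Imai, 2026). Theorem 3 uses none of these.

Several ingredients are borrowed. The weighting of marginal consumers by their marginal valuations appears in Spence (1975) and Veiga and Weyl (2016). Allen and Rehbeck (2019, 2020) use the envelope theorem and Slutsky symmetry to identify preferences. Bid functions come from Rosen (1974), and outcome-contingent payments reveal private information in Chassang, Padró i Miquel and Snowberg (2012). Recovering a distribution by differentiating in a kink is the idea of Breeden and Litzenberger (1978).

**Outline.** Section 2 presents the model and examples. Section 3 gives the three identification theorems. Section 4 discusses estimation. The appendices prove Theorem 2.

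## 2 Framework

### 2.1 The model

**Treatments and prices.** The treatment $D$ takes values in a compact set $\mathcal D\subset[0,1]$ containing 0 and 1. There are two semi-IVs, $Z=(Z_0,Z_1)$, and treatment $d$ has the price
$$p_d(Z)=(1-d)Z_0+dZ_1 .$$
When $\mathcal D=\{0,1\}$, each treatment has its own semi-IV. When $\mathcal D=[0,1]$, the semi-IVs are the endpoints of a price schedule. Everything is conditional on covariates.

An individual's type $\omega$ consists of a value $v_d(p)$, a potential outcome $Y_d(p)$ and an exposure $Q_d(p)$ for each treatment $d$ and price $p\in\mathbb R$. It also includes the value $v_\varnothing\in[-\infty,\infty)$ of her best outside option, whose price does not move with $Z$. All functions are jointly measurable. We observe $(Y,D,Q,Z)$.

**Assumption 1 (Valid semi-IVs).** *$Z$ has a density $f$ and is independent of $\omega$. An individual who chooses $d$ has $Y=Y_d(p_d(Z))$ and $Q=Q_d(p_d(Z))$.*

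**Assumption 2 (Choice).** *The value $v_d(p)$ is continuous in $(d,p)$ and differentiable in $p$. Its slope $\lambda_d(p)=-v_d'(p)$ lies in $[\ell,L]$, where $0<\ell\le L$ may depend on $\omega$. The individual chooses a treatment attaining*
$$U(Z)=\max_{d\in\mathcal D}v_d(p_d(Z))$$
*if $U(Z)>v_\varnothing$. Otherwise she takes the outside option, and we record $Y=D=Q=0$.*

**Assumption 3 (Observed exposure).** *$Q_d(p)=\lambda_d(p)$.*

**Compensated outcomes.** Let $\rho_d(u)=v_d^{-1}(u)$ be the price at which treatment $d$ yields utility $u$. Define
$$Y^u(d)=Y_d(\rho_d(u)),$$
and extend $Y^u$ to $[0,1]$ by linear interpolation across the gaps of $\mathcal D$. Since $p_D(Z)=\rho_D(U)$, anyone who chooses a treatment has
$$Y=Y^{U}(D).\tag{1}$$
Given the treatment, prices affect the outcome only through the utility level.

**Regularity conditions.** I assume that $|Y_d(p)|\le L$, that $Y^u$ is $L$-Lipschitz in $d$, and that $\mathbb E[L^4]<\infty$. For finite $\mathcal D$, the Lipschitz condition follows from the bound after enlarging $L$.

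### 2.2 Discussion about the model

**What is left free.** The type may be infinite-dimensional, and values, exposures and outcomes may be arbitrarily dependent. The outcome $Y_d(p)$ need not be monotone or continuous in $p$. Preferences over treatments need not be convex. Assumption 3 need only hold after some individual-specific increasing transformation of utility.

**Why monotonicity matters.** Take a binary treatment with $v_d(p)=\varepsilon_d-Q_dp$. Let $Z$ be bounded, and let $\varepsilon_1-\varepsilon_0$ be uniform on a wide interval, independently of everything else. Half the population has $(Q_0,Q_1)=(2,1)$ and $Y_0=Y_1=1$. The other half has $(Q_0,Q_1)=(1,2)$ and $Y_0=Y_1=0$.

The first group makes up two thirds of those moved by $Z_0$ and one third of those moved by $Z_1$. The formula of Bruneel-Zupanc (2023) therefore returns an effect of $2/3-1/3=1/3$, although every effect is zero. Assumptions 1–3 hold, but monotonicity does not.

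### 2.3 Examples and discussion

**Example 1 (Durables and insurance plans).** Let $v_d(p)=\max_q\{b_d(q)-pq\}$, where $b_d$ is an individual-specific benefit function with a unique, positive and bounded demand. This is a nonparametric, quasilinear version of Dubin and McFadden (1984). Hotelling's lemma gives Assumption 3, with $Q$ equal to fuel use under an energy price, or medical spending under a coinsurance rate. The outcome can be anything, such as emissions or health.

**Example 2 (Occupation and location).** Let utility be net earnings plus arbitrary tastes. If $Z_d$ is a tax rate, $Q$ is taxable income. If $-Z_d$ is a skill price, as in Heckman and Sedlacek (1985), $Q$ is earnings divided by that price. With logarithmic utility and log prices, $Q=1$ and monotonicity holds.

**Example 3 (Unordered treatments).** With many alternatives, label any two of them 0 and 1, condition on the other prices, and let $v_\varnothing$ be the value of the best remaining alternative. The results then give the effect of one alternative relative to the other, using only their two prices.

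**Example 4 (Continuous treatments).** Let $d$ be the intensity of a service sold under a two-part tariff, so that $Q=1$ under quasilinearity. Or let $d$ be the share of an occupation devoted to one of two priced tasks, with $Q$ the efficiency units supplied.

## 3 Identification

### 3.1 Marginal and local average treatment effects

#### 3.1.1 Treatment parameters definition

**Indifference curves.** Fix an individual, and write $r=z_0$ and $\sigma=z_1-z_0$, so that $p_d=r+\sigma d$. For fixed $\sigma$, the map $r\mapsto U$ is a decreasing bi-Lipschitz bijection of $\mathbb R$. We have $U\le u$ exactly when $r+\sigma d\ge\rho_d(u)$ for all $d$. The inverse of this map is therefore
$$\theta_u(\sigma)=\max_{d\in\mathcal D}\{\rho_d(u)-\sigma d\}.\tag{2}$$
The curve $z_u(\sigma)=(\theta_u(\sigma),\theta_u(\sigma)+\sigma)$ traces out the prices that give utility $u$. The optimal treatments at $z_u(\sigma)$ are the maximizers in (2).

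The function $\theta_u$ is convex and 1-Lipschitz. Outside a countable set of $\sigma$, the maximizer $D_u(\sigma)$ is unique and
$$\theta_u'(\sigma)=-D_u(\sigma).\tag{3}$$
Hence $D_u$ is nonincreasing, whatever the individual's preferences.

**Marginal individuals.** For $c\in(0,1)$, let $\sigma(c,u)=\sup\{\sigma:D_u(\sigma)>c\}$. When this is finite, put
$$\zeta(c,u)=z_u(\sigma(c,u)),\qquad \tau(c,u)=\partial_cY^u(c).$$
Thus $\zeta$ is the price vector at which the individual's treatment crosses $c$, and $\tau$ is the effect of crossing. Let $\nu$ be the measure $\Pr(d\omega)\,du\,dc$ restricted to $u>v_\varnothing$ and finite $\sigma(c,u)$.

With a binary treatment,
$$\zeta=(\rho_0(u),\rho_1(u)),\qquad \tau=Y_1(\zeta_1)-Y_0(\zeta_0).$$
So $\tau$ is the treatment effect of a person who is indifferent at the prices $\zeta$. More generally, if the choice jumps from $d$ to $d'>d$ at $\zeta$, then $\int_d^{d'}\tau\,dc=Y_{d'}(p_{d'}(\zeta))-Y_d(p_d(\zeta))$. At a smooth interior choice, $\rho_d(u)$ is tangent to the price schedule, and $\tau$ is the derivative of $Y_d(p_d(\zeta))$ in $d$. In each case the comparison holds the price environment fixed.

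**Parameters.** For a weight function $h\ge0$, define the LATE and the marginal treatment effect (MTE) by
$$\mathrm{LATE}(h)=\frac{\int h(\zeta)\,\tau\,d\nu}{\int h(\zeta)\,d\nu},\qquad \mathrm{MTE}(z)=\mathbb E_\nu[\tau\mid\zeta=z].$$

#### 3.1.2 Identification

Call $h\ge0$ *admissible* if it is continuously differentiable, vanishes at infinity, has $\int|\nabla h|<\infty$, and has $\nabla h=0$ almost everywhere on $\{f=0\}$. Write $\partial_d$ for the derivative in $z_d$, and define the observable instrument
$$W=Q\,\frac{(1-D)\,\partial_1h(Z)-D\,\partial_0h(Z)}{f(Z)}.\tag{4}$$

**Theorem 1.** *Under Assumptions 1–3, for every admissible $h$:*

*(a) $\mathbb E[W\mid\omega,U]=0$.*

*(b) $\mathbb E[WY]=\int h(\zeta)\,\tau\,d\nu$ and $\mathbb E[WD]=\int h(\zeta)\,d\nu\ge0$.*

*Whenever $\mathbb E[WD]>0$, therefore,*
$$\frac{\mathbb E[WY]}{\mathbb E[WD]}=\mathrm{LATE}(h).$$
*Moreover, $\mathrm{MTE}(z)$ is identified, $\nu\circ\zeta^{-1}$-almost everywhere, on any open set where $f>0$.*

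*Proof.* Fix $\omega$.

*Step 1: change variables from prices to utility.* Fix $\sigma$, and let $r$ be a point where $U$ is differentiable in $r$. If $d$ is optimal there, the function $r'\mapsto v_d(r'+\sigma d)$ touches $U$ from below at $r$. Hence $\partial_rU=-\lambda_d(p_d)$. This holds for almost every $r$. Substitute $u=U$ for $r$ and integrate over $\sigma$. For measurable $F\ge0$, this gives
$$\int_{\{U>v_\varnothing\}}F(z)\,\lambda_{D(z)}\big(p_{D(z)}(z)\big)\,dz=\int_{v_\varnothing}^\infty\!\int_{\mathbb R}F(z_u(\sigma))\,d\sigma\,du.\tag{5}$$
The identity extends to signed $F$ whenever either side converges absolutely.

*Step 2: the instrument is a derivative along indifference curves.* Let $H_u(\sigma)=h(z_u(\sigma))$. This function is locally Lipschitz, and it vanishes at $\pm\infty$ because $|z_u(\sigma)|\ge|\sigma|/\sqrt2$. By (3), for almost every $\sigma$,
$$H_u'(\sigma)=\big(1-D_u(\sigma)\big)\,\partial_1h(z_u(\sigma))-D_u(\sigma)\,\partial_0h(z_u(\sigma)).$$
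Independence cancels the density $f$ in (4), and Assumption 3 says that $Q$ is the Jacobian in (5). So for every bounded measurable $\varphi$,
$$\mathbb E[W\varphi(D,U)\mid\omega]=\int_{v_\varnothing}^\infty\!\int_{\mathbb R}\varphi(D_u(\sigma),u)\,H_u'(\sigma)\,d\sigma\,du.\tag{6}$$
Equation (5) also gives $\int_{v_\varnothing}^\infty\int|H_u'|\,d\sigma\,du\le L\int|\nabla h|$. Together with the regularity conditions, this justifies each use of Fubini's theorem below.

*Step 3: direct effects cancel.* If $\varphi$ depends only on $u$, the inner integral in (6) is proportional to $\int H_u'\,d\sigma=0$. This proves (a).

*Step 4: the weights are nonnegative.* Since $D_u$ is nonincreasing,
$$\int 1\{D_u(\sigma)>c\}\,H_u'(\sigma)\,d\sigma=\int_{-\infty}^{\sigma(c,u)}H_u'(\sigma)\,d\sigma .$$
This equals $h(\zeta(c,u))$ if $\sigma(c,u)$ is finite, and zero otherwise. By (1), we may compute $\mathbb E[WY\mid\omega]$ from (6) with
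$$\varphi(d,u)=Y^u(d)=Y^u(0)+\int_0^1\tau(c,u)\,1\{d>c\}\,dc .$$
The first term contributes zero by Step 3. The second gives $\iint h(\zeta)\,\tau\,dc\,du$. Averaging over $\omega$ proves the first identity in (b). The choice $\varphi(d,u)=d$ proves the second.

Finally, let $h$ range over nonnegative $C^1$ functions with compact support in an open set where $f>0$. Part (b) identifies the images of $\nu$ and $\tau\nu$ under $\zeta$ on that set. The MTE is the Radon–Nikodym derivative of the second with respect to the first. ∎

**The binary case.** Suppose the conditional means below are continuously differentiable. Integrating by parts in $\mathbb E[W]=0$ gives the testable restriction
$$\partial_0\mathbb E[QD\mid Z=z]=\partial_1\mathbb E[Q(1-D)\mid Z=z].$$
Where this quantity is positive, part (b) gives
$$\mathrm{MTE}(z)=\frac{\partial_0\mathbb E[YQD\mid Z=z]}{\partial_0\mathbb E[QD\mid Z=z]}-\frac{\partial_1\mathbb E[YQ(1-D)\mid Z=z]}{\partial_1\mathbb E[Q(1-D)\mid Z=z]}.\tag{7}$$
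This is the formula of Bruneel-Zupanc (2023) with every observation weighted by its exposure. In the example of Section 2.2, it returns $1/2-1/2=0$.

Applying Theorem 1 to the outcomes $D\,1\{Y\le y\}$ and $(1-D)1\{Y\le y\}$ identifies the distribution of each potential outcome in the same population. Quantile treatment effects follow.

### 3.2 What identification requires

Assumption 3 and monotonicity are not nested. The next result finds the exact condition behind both. Throughout this subsection there is no outside option, and $f$ is positive exactly on a bounded open rectangle $\mathcal Z=I_0\times I_1$.

First let the treatment be binary and drop Assumption 3, so that $Q$ is any observed variable satisfying Assumption 1. Restrict $\nu$ to $\zeta\in\mathcal Z$, and write $\lambda_d$, $Q_d$, $Y_d$ for their values at the price $\zeta_d$. Let $w\ge0$ be a function of $u$ and of the individual's functions $(v,Q)$, with $\int w\,d\nu=1$.

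Say that $\int w\tau\,d\nu$ is *identified* if, holding the distribution of $(v,Q)$ fixed, any two specifications of uniformly bounded outcomes that generate the same data give it the same value. The necessity statement below thus holds even for a researcher who knows the distribution of selection behavior.

**Theorem 2.**

*(a) Let $\mathcal D=\{0,1\}$, and let Assumptions 1 and 2 hold. Then $\int w\tau\,d\nu$ is identified if and only if there are functions $\alpha_0,\alpha_1$ such that, $\nu$-almost everywhere,*
$$w\lambda_0=\alpha_0(\zeta,Q_0)\quad\text{and}\quad w\lambda_1=\alpha_1(\zeta,Q_1).\tag{8}$$

*(b) Let $\mathcal D=[0,1]$ and $W=\kappa(D,Q,Z)/f(Z)$, where $\kappa$ is $C^2$ and vanishes for $Z$ outside a compact subset of $\mathcal Z$. Suppose $\mathbb E[WY]=0$ in every population that satisfies Assumptions 1–3 and has $\tau\equiv0$. Then $W$ has the form (4) for some, possibly signed, $h\in C^1_c(\mathcal Z)$. If the same is required without Assumption 3, then $W=0$.*

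The proofs are in Appendices A and B.

**Discussion.** Wherever $w>0$, condition (8) says that the trade-off $\lambda_0/\lambda_1$ is a ratio of two observables, one for each treatment.

If $Q$ is constant, all individuals who are indifferent at a given weighted price vector must share the same trade-off. This is the local form of monotonicity. Without additional data, it cannot be dispensed with.

Under Assumption 3, condition (8) says that $w$ is a function of $(\zeta,Q_0)$ and also of $(\zeta,Q_1)$. Suppose that, given $\zeta$, the law of $(Q_0,Q_1)$ has the same null sets as the product of its marginals. Then $w$ depends on $\zeta$ alone. In that case the MTE of Theorem 1 generates every identified weighted average effect.

**Small income effects.** Suppose the treatment is binary and Assumption 3 fails. Let $Q_d\in(0,L]$, and let the ratio of the marginal utilities of money, $\lambda_1/Q_1$ to $\lambda_0/Q_0$, lie in $[1/\Gamma,\Gamma]$. For nonnegative $h\in C_c^1(\mathcal Z)$ with $\mathbb E[WD]>0$, consider
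$$\frac{\mathbb E[WYD]}{\mathbb E[WD]}-\frac{\mathbb E[WY(1-D)]}{\mathbb E[W(1-D)]}.\tag{9}$$
For outcomes in $[0,1]$, this differs from a convex average of treatment effects by at most $(\Gamma-1)/(\Gamma+1)$. See Appendix A.

### 3.3 The joint distribution of potential outcomes

#### 3.3.1 Treatment parameters definition

This subsection replaces Assumptions 1–3 and uses the prices of only one alternative. The treatment is binary. Under treatment 0, the individual chooses a quantity $q\in[0,\bar q]$ and pays a tariff $T(q)$. For example, $q$ may be earnings in a location and $T$ its income tax. Her utility is any function of $q$ and the payment that strictly decreases in the payment.

Let the bid function $B(q)$ be the payment for $q$ that leaves her exactly as well off as under treatment 1. She takes treatment 1 when $B(q)\le T(q)$ for all $q$, and we then observe $Y=Y_1$.

**Assumption 4 (Tariff as a semi-IV).** *The tariff is independent of $(B,Y_1)$, and affects neither $Y_1$ nor the value of treatment 1. The function $B$ is continuous and strictly concave on a nonempty compact subinterval of $[0,\bar q]$, and equals $-\infty$ elsewhere.*

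Concavity expresses convex preferences and allows income effects. The subinterval may be a single point, as with fixed skills. For a unit price $s$, define
$$V(s)=\max_q\{B(q)-sq\},\qquad Q_0(s)=\arg\max_q\{B(q)-sq\}.$$
Under the tariff $v+sq$, the marginal individuals are those with $V(s)=v$, and $Q_0(s)$ is the quantity they would choose under treatment 0. When this quantity is the outcome, their treatment effect is $Y_1-Q_0(s)$.

#### 3.3.2 Identification

**Theorem 3.** *Let Assumption 4 hold.*

*(a) Let $T(q)=R+Sq$, where $(R,S)$ has a positive density on an open rectangle $\mathcal R\times\mathcal S$. For every $s\in\mathcal S$, the law of $(Y_1,V(s))$ and the regression $\mathbb E[Q_0(s)\mid Y_1,V(s)]$ are identified on the event $\{V(s)\in\mathcal R\}$.*

*(b) Let $T(q)=R+a\min(q,K)+S(q-K)_+$, where $a$ is fixed and $(R,S,K)$ has a positive density on an open box $\mathcal R\times\mathcal S\times\mathcal K$ with $\mathcal S\subset(a,\infty)$. For every $s\in\mathcal S$, the joint law of $(Y_1,Q_0(s),V(s))$ is identified on the event*
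$$\{Q_0(s)\in\mathcal K,\ \ V(s)+(s-a)Q_0(s)\in\mathcal R\}.$$

*Proof.* *Step 1: an envelope identity.* In (b), condition on $K=k$. Both tariffs then have the form $R+t(q)+Sg(q)$ and are convex in $q$. Let $\tilde V(s)$ be the maximum of $B(q)-t(q)-sg(q)$, and let $\tilde q(s)$ be its unique maximizer. By Danskin's envelope theorem, $\tilde V'(s)=-g(\tilde q(s))$. Also, $D=1\{\tilde V(S)\le R\}$.

Take bounded measurable $\phi$ and continuous $\psi$ with compact support in $\mathcal R$. Put $\Psi(v)=\int_v^\infty\psi$. Then
$$N(s):=\int\psi(r)\,\mathbb E[\phi(Y)D\mid R=r,S=s]\,dr=\mathbb E\big[\phi(Y_1)\Psi(\tilde V(s))\big].$$
The right side is continuous in $s$ and $k$, so the data determine it at every point. Since $\psi$ and $g$ are bounded, dominated convergence gives
$$N'(s)=\mathbb E\big[\phi(Y_1)\,\psi(\tilde V(s))\,g(\tilde q(s))\big].\tag{10}$$

*Step 2: part (a).* Here $\tilde V=V$ and $g(\tilde q)=Q_0$. For $\chi\in C_c^1(\mathcal R)$, the choice $\psi=-\chi'$ gives $N(s)=\mathbb E[\phi(Y_1)\chi(V(s))]$. This identifies the law of $(Y_1,V(s))$ on the stated event. Equation (10) then identifies the regression.

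*Step 3: part (b).* Now $g(q)=(q-k)_+$, and the variable part of the tariff is
$$\max\{aq,\ sq-(s-a)k\}.$$
The second expression applies when $q\ge k$.

If $Q_0(s)>k$, the optimum under the linear tariff remains optimal. Then $\tilde q(s)=Q_0(s)$ and $\tilde V(s)=V(s)+(s-a)k$. If $Q_0(s)\le k$, strict concavity makes $B(q)-sq$ strictly decreasing above $k$ wherever it is finite. Then $\tilde q(s)\le k$ and $g(\tilde q(s))=0$. So (10) becomes
$$N'(s)=\mathbb E\big[\phi(Y_1)\,\psi\big(V(s)+(s-a)k\big)\,(Q_0(s)-k)_+\big].$$

Take open intervals $\mathcal V'$ and $\mathcal K'\subset\mathcal K$ with $\mathcal V'+(s-a)\mathcal K'\subset\mathcal R$. For $\chi\in C_c(\mathcal V')$ and $k\in\mathcal K'$, choose $\psi(r)=\chi(r-(s-a)k)$. This identifies
$$k\mapsto\mathbb E\big[\phi(Y_1)\,\chi(V(s))\,(Q_0(s)-k)_+\big]$$
on $\mathcal K'$. Its right derivative is $-\mathbb E[\phi(Y_1)\chi(V(s))1\{Q_0(s)>k\}]$. The joint law is therefore identified on $\{V(s)\in\mathcal V',\,Q_0(s)\in\mathcal K'\}$. Countably many such events cover the event in the theorem. ∎

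**Discussion.** For integrable $Y_1$, part (a) gives the MTE $\mathbb E[Y_1-Q_0(s)\mid V(s)=v]$ without a complementary semi-IV. It also gives the covariance of the two potential outcomes at the margin.

In part (b), suppose $\mathcal K$ covers the range of $Q_0(s)$. For almost every $v$ with $v+(s-a)\mathcal K\subset\mathcal R$, we then obtain the whole distribution of individual treatment effects given $V(s)=v$. This includes the share who gain. No treatment probability needs to approach zero or one.

**Two-part tariffs are not enough for (b).** Let $B$ be finite only at a point $Q_0$, where it is uniform on $[-C,C]$ independently of $(Q_0,Y_1)$. With bounded $(R,S)$ and large $C$,
$$\Pr(D=1\mid R,S,Q_0,Y_1)=\frac{C+R+SQ_0}{2C}.$$
Even if $Q_0$ is observed for the untreated, the data depend only on the two marginal laws and on $\mathbb E[Q_0\mid Y_1]$. The law of $(Q_0,Y_1)$ at each margin equals its population law.

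Let $Q_0$ be uniform on $\{1,2,3\}$, and let $Y_1$ equal 2 with probability $1/3$ and 4 otherwise. Independence gives $\Pr(Y_1>Q_0)=7/9$. Setting $Y_1=2$ exactly when $Q_0=2$ gives $2/3$. In both cases $\mathbb E[Q_0\mid Y_1]=2$, so the data are the same.

## 4 Estimation

### 4.1 Two-stage least squares

Suppose $f$ is known, as in an experiment, and take an i.i.d. sample of size $n$. Write $\beta=\mathrm{LATE}(h)$ and $\hat\beta=\sum_iW_iY_i/\sum_iW_iD_i$. Theorem 1 gives $\mathbb E[W(Y-\beta D)]=0$. If $\mathbb E[WD]>0$ and $\int_{\{f>0\}}|\nabla h|^2/f<\infty$, the central limit theorem gives
$$\sqrt n(\hat\beta-\beta)\Rightarrow\mathcal N\!\left(0,\ \frac{\mathbb E[W^2(Y-\beta D)^2]}{\mathbb E[WD]^2}\right).$$
No propensity score is estimated. Since $\mathbb E[W]=0$, adding an intercept leaves the estimand unchanged.

If $Z$ is Gaussian, the choice $h=f$ yields
$$W=Q\,\big[D\tilde Z_0-(1-D)\tilde Z_1\big],$$
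where $\tilde Z_d$ is the residual from regressing $Z_d$ on the other price and a constant, divided by its variance.

Bruneel-Zupanc (2023) asks whether his two-stage least squares estimator has convex weights. I do not settle that question for his estimator. The one above has convex weights in every population satisfying Assumptions 1–3.

### 4.2 Unknown price distribution

For $A\in\{Y,D\}$, let $\xi=AQ\,(-D,\,1-D)'$ and $m(z)=\mathbb E[\xi\mid Z=z]$. Then $\mathbb E[WA]=\int m\cdot\nabla h$, an average-derivative functional like those of Powell, Stock and Stoker (1989). Given $\hat m$ and $\hat f$ from an independent sample, estimate it by
$$\int\hat m\cdot\nabla h+\frac1n\sum_i\frac{(\xi_i-\hat m(Z_i))\cdot\nabla h(Z_i)}{\hat f(Z_i)}.$$
The conditional bias is exactly $\int(m-\hat m)\cdot\nabla h\,(f/\hat f-1)$. This is a product of two estimation errors, the form required by the cross-fitting methods of Chernozhukov et al. (2018).

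## 5 Conclusion

When semi-IVs are prices, heterogeneous responses need not be assumed away, because the quantities people buy measure them. Exposure weighting identifies treatment effects without monotonicity, for discrete and continuous treatments, and Theorem 2 shows that some information of this kind is necessary. Richer tariffs also reveal how the two potential outcomes are related. In applications, it is therefore worth recording the quantity to which each price applies and the shape of the schedule.

## A Binary treatment: proof of Theorem 2(a)

**What the data reveal.** Let $\nu_d=\nu/\lambda_d$. The substitution $u=v_d(z_d)$ turns $du/\lambda_d$ into $dz_d$, so $\nu_d$ has mass at most $|I_d|$. Apart from null ties, $D=1$ exactly when $z_0>t(z_1):=\rho_0(v_1(z_1))$. For bounded $\phi$ and $h\in C_c^1(\mathcal Z)$, integrating in $z_0$ gives
$$
\begin{aligned}
-\int\partial_0h(z)\,\mathbb E[\phi(Y,Q)D\mid Z=z]\,dz
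&=\int\mathbb E\big[h(t(z_1),z_1)\,\phi(Y_1(z_1),Q_1(z_1))\big]\,dz_1\\
&=\int h(\zeta)\,\phi(Y_1,Q_1)\,d\nu_1 .
\end{aligned}\tag{11}
$$
So the data identify the image of $\nu_1$ under $(\zeta,Q_1,Y_1)$. By symmetry, they identify the image of $\nu_0$ under $(\zeta,Q_0,Y_0)$.

**Sufficiency.** Under (8),
$$\int w\tau\,d\nu=\int\alpha_1(\zeta,Q_1)Y_1\,d\nu_1-\int\alpha_0(\zeta,Q_0)Y_0\,d\nu_0 .$$
Both terms are determined by those images.

**Necessity.** By symmetry, suppose $G=w\lambda_1$ is not almost everywhere a function of $(\zeta,Q_1)$. Put $g=G/(1+G)$ and
$$e(\omega,u)=g-\mathbb E_{\nu_1}[g\mid\zeta,Q_1]\in[-1,1],$$
with $e=0$ when $\zeta\notin\mathcal Z$. Add an independent uniform variable $\eta$ to the type. Set $Y_0\equiv0$, and compare
$$Y_1(p)=1\{\eta\le\tfrac12\}\quad\text{with}\quad Y_1(p)=1\{\eta\le\tfrac12+\tfrac12e(\omega,v_1(p))\}.$$

For a bounded function $b$ on $\mathcal Z$ and a measurable set $E$, the two specifications differ in $\int b(z)\Pr(Y=1,Q\in E,D=1\mid Z=z)\,dz$ by
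$$\frac12\int e\;1\{Q_1\in E\}\left(\int_{\zeta_0}^{\sup I_0}b(z_0,\zeta_1)\,dz_0\right)d\nu_1 .$$
This is zero, because $e$ has conditional mean zero given $(\zeta,Q_1)$. The outcome is binary and nothing else has changed, so the two specifications generate the same data.

Their values of $\int w\tau\,d\nu$ differ by
$$\frac12\int Ge\,d\nu_1=\frac12\int\operatorname{Cov}_{\nu_1}(G,g\mid\zeta,Q_1)\,d\nu_1 .$$
This is strictly positive. Indeed, $g$ is a strictly increasing function of $G$, and $G$ is conditionally nondegenerate on a set of positive measure. ∎

**The bound for small income effects.** Let $P_d$ be the probability measure proportional to $h(\zeta)Q_d\,\nu_d$. By (11) and its counterpart for treatment 0, expression (9) equals
$$\mathbb E_{P_1}[Y_1]-\mathbb E_{P_0}[Y_0]=\mathbb E_{P_1}[\tau]+\big(\mathbb E_{P_1}[Y_0]-\mathbb E_{P_0}[Y_0]\big).$$
The last term is bounded in absolute value by $\mathbb E_{P_0}(dP_1/dP_0-1)_+$. The likelihood ratio has mean one and lies in $[x,\Gamma^2x]$ for some $x>0$. If $\Gamma=1$, the term vanishes. Otherwise, bounding the convex function $(\cdot-1)_+$ by its chord gives
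$$\frac{(1-x)(\Gamma^2x-1)}{(\Gamma^2-1)x}=\frac{\Gamma^2+1-\Gamma^2x-1/x}{\Gamma^2-1}\le\frac{\Gamma-1}{\Gamma+1}.\qquad∎$$

## B Continuous treatment: proof of Theorem 2(b)

The argument is the classical characterization of null Lagrangians, applied to convex curves. Use the coordinates $(r,\sigma)$, and extend $\kappa$ by zero outside $\mathcal Z$. Let $\mathcal J$ be a compact interval whose interior contains all values of $\sigma$ in the closure of $\mathcal Z$.

**Test individuals.** Let $\theta$ be any smooth function on $\mathcal J$ with $\theta''>0$ and $-\theta'\in(0,1)$. Define
$$\rho(d)=\min_{\sigma\in\mathcal J}\{\theta(\sigma)+\sigma d\}.$$
For interior $\sigma$, the maximum of $\rho(d)-\sigma d$ is $\theta(\sigma)$, attained only at $d=-\theta'(\sigma)$.

For positive continuous functions $\lambda$ and $q$ on $[0,1]$, consider a population with the single type
$$v_d(p)=\lambda(d)\,(\rho(d)-p),\qquad Q_d=q(d),\qquad Y_d(p)=\gamma(v_d(p)),$$
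where $\gamma$ is bounded and measurable. This population has $\tau\equiv0$, and it satisfies Assumption 3 when $\lambda=q$. Equation (5), whose proof uses only Assumption 2, gives $\mathbb E[WY]=\int\gamma(u)I(u)\,du$, where
$$I(u)=\int_{\mathcal J}\frac{\kappa\big(D_u(\sigma),q(D_u(\sigma)),z_u(\sigma)\big)}{\lambda(D_u(\sigma))}\,d\sigma .$$
Since $\gamma$ is arbitrary, $I=0$ almost everywhere. As $u\to0$, the objective in (2) converges uniformly, so $D_u(\sigma)\to-\theta'(\sigma)$ and $\theta_u(\sigma)\to\theta(\sigma)$. Dominated convergence gives $I(0)=0$.

**Varying exposures.** Along the curve, $d=-\theta'(\sigma)$ is strictly monotone. Hence $\lambda$ and $q$ can be chosen as arbitrary positive continuous functions of $\sigma$. Also, such a curve passes through any point $(d,r,\sigma)$ with $d\in(0,1)$ and $\sigma$ interior to $\mathcal J$, with any prescribed curvature $\theta''>0$ there.

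Without Assumption 3, varying $\lambda$ alone in $I(0)=0$ forces $\kappa=0$.

With Assumption 3, varying $q=\lambda$ forces $\partial_q(\kappa/q)=0$. Thus $\kappa=q\,k(d,r,\sigma)$ for a $C^2$ function $k$, and
$$\int_{\mathcal J}k(-\theta',\theta,\sigma)\,d\sigma=0$$
for every $\theta$ as above.

**Varying the curve.** Small smooth perturbations of $\theta$ preserve the strict inequalities that define the class. The Euler–Lagrange equation therefore holds:
$$k_r+k_{d\sigma}-d\,k_{dr}-\theta''k_{dd}=0 .$$
Since $\theta''>0$ is arbitrary, $k_{dd}=0$. Write $k=A(r,\sigma)-d\,C(r,\sigma)$. The equation reduces to $A_r=C_\sigma$, so $(C,A)=(H_r,H_\sigma)$ for some function $H$ on $\mathbb R^2$.

The gradient of $H$ vanishes outside a compact convex subset of $\mathcal Z$. The complement of that set is connected, so we may normalize $H=0$ there. With $h(z)=H(z_0,z_1-z_0)$,
$$k=H_\sigma-dH_r=(1-d)\,\partial_1h-d\,\partial_0h,$$
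which is the form (4). ∎
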